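\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[a4paper,margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sign}{sign}
\def\mR{\mathbb{R}}
\def\one{\mathbf{1}}
\def\cB{\mathcal{B}}

\title{Sharp Conditions for Maximum Likelihood in the Sparse $\beta$-Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The sparse $\beta$-model gives each node of a set $S$ its own parameter and lets the other nodes share one. Chen, Kato and Leng proved that the maximum likelihood estimator (MLE) with known $S$ is consistent and asymptotically normal when $S$ is small and its parameters are of similar size. We study the MLE for every $S$ and every parameter value, which includes the ordinary $\beta$-model. We prove a finite-sample sup-norm bound that is locally minimax whenever a certain number of layers is bounded, and we show that the dependence on this number cannot be removed. Under the conditions for consistency, every linear functional of the MLE is asymptotically normal after a deterministic shift. In sparse networks a coordinate needs no shift, and it is efficient if and only if its own expected degree diverges. On the logarithmic scale of Chen, Kato and Leng, consistency and normality of the node parameters hold for all sizes of $S$. The estimated intercept is correctly centered outside an explicit window of sizes, and can be severely biased inside it.
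\end{abstract}

\section{Introduction}
Most observed networks have few edges and very unequal degrees. The $\beta$-model accounts for unequal degrees with one parameter per node. Its MLE was shown to be uniformly consistent by \cite{CDS} and asymptotically normal by \cite{YX}, for networks that are dense up to logarithmic factors. To reach sparser networks, \cite{CKL} introduced the sparse $\beta$-model (S$\beta$M), in which only the nodes of a set $S$ have individual parameters. Their main theorem takes an intercept near $-\gamma\log n$ and node parameters near $\alpha\log n$, and maximizes the likelihood over a small box around these values. It gives consistency for $|S|\ll n^{1-\alpha}$ and asymptotic normality for $|S|\ll n^{(1-\alpha)/2}$.

Later progress has mostly come from other estimators. \cite{SFL} use an $\ell_1$ penalty and need $|S|=o(\sqrt n)$. \cite{Shao} use a ridge penalty and allow degrees close to $\log n$, but in sparse networks their main bound asks for roughly $(\max_iEd_i)^3\log n\ll(\min_iEd_i)^4$. \cite{FJTY} propose a cycle counting estimator for the $\beta$-model. Write $a_i$ for the exponential of the parameter of node $i$, and $T=\sum_ia_i$. When $\max_i a_i\to0$, they prove normality at node $i$ if $a_iT\to\infty$, and uniform consistency if $(\min_i a_i)^2T\gg\sqrt{\log n}$. For equal parameters the last condition needs a density above $n^{-2/3}$. Existence of the MLE is studied by \cite{RPF} and \cite{VW}, and selection of $S$ for bounded parameters by \cite{SCW}.

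One would like to say that the MLE is consistent and asymptotically normal as soon as there is enough Fisher information. We determine how far this is true. Theorem \ref{t1} holds for all parameter values. It shows, for a class that contains all networks with edge probabilities at most $0.88$, that the MLE is uniformly consistent whenever any estimator is, and that it has the optimal rate. In particular $(\min_ia_i)T\gg\log n$ suffices in the setting of \cite{FJTY}. Theorem \ref{t2} is a central limit theorem for all linear functionals. Theorem \ref{t3} shows that in sparse networks the MLE is efficient at each coordinate under the weakest possible condition. In full generality, however, the hoped-for statement is false in two ways. The MLE can be inconsistent although the information grows polynomially (Proposition \ref{p1}). And on the scale of \cite{CKL}, where we remove all conditions on $|S|$ for consistency, the intercept has a non-negligible bias in a window that we locate exactly (Theorem \ref{t4}).

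Several ideas are borrowed. Inverse information, or effective resistance, governs entrywise errors in the Bradley--Terry model \citep{HOS,Chen,HLX}. Bounding electrical flows through level sets of the potential is an argument from oblivious routing \citep{KM,FKPS}; we combine it with weighted medians to obtain a bound free of degrees and spectral gaps. The concentration step follows \cite{BL}. The proof of Theorem \ref{t3} starts from the closed-form approximation to the MLE of \cite{PW}. The first-order bias formula is classical \citep{CM}, and incidental parameter bias in dense networks was analyzed by \cite{Graham}.

Section 2 defines the model and the quantities that control the MLE. Section 3 states the results, and Section 4 lists what remains open. Proofs are collected in the Appendix.

\subsection{Notation}
The graph has $n\ge3$ nodes, edge indicators $A_e$ indexed by pairs $e=\{i,j\}$, degrees $d_i$, and $d_+$ edges. Put $D_+=Ed_+$ and $\Lambda(z)=1/(1+\exp(-z))$. The letters $C,c_0,c_1$ denote positive absolute constants, whose values may change. All parameters may depend on $n$. We write $f\sim g$ if $f/g\to1$, $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$, and $f=\bar o(g)$ if $f=O(n^{-\delta}g)$ for some fixed $\delta>0$. The $k$th unit vector is $\one_k$, and $\one$ is the vector of ones.

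\section{Sparse $\beta$-Model}
Fix $S\subset\{1,\dots,n\}$ with $s=|S|\le n-1$. In the S$\beta$M the $A_{ij}$ are independent, with
\[
P(A_{ij}=1)=p_{ij}=\Lambda(\mu+\beta_i+\beta_j),\qquad \beta_i=0\ \text{ for } i\notin S .
\]
The case $s=n-1$ is the $\beta$-model. We call $S^c$ the background, and we do not restrict the signs of the $\beta_i$.

Let $S_0=\{0\}\cup S$, and define $\theta\in\mR^{S_0}$ by $\theta_0=\mu/2$ and $\theta_i=\mu/2+\beta_i$. Coordinate $k$ belongs to the set of nodes $[k]$, where $[0]=S^c$ and $[i]=\{i\}$. Any $x\in\mR^{S_0}$ is extended to all nodes by $x_j=x_0$ for $j\notin S$. For $e=\{i,j\}$ we write $x_e=x_i+x_j=b_e^Tx$, which defines $b_e\in\mR^{S_0}$. Thus $p_e=\Lambda(\theta_e)$. With $v_e=p_e(1-p_e)$, the score, the information matrix and the linear approximation to the estimation error are
\[
\xi=\sum_e(A_e-p_e)b_e,\qquad V=\sum_ev_eb_eb_e^T,\qquad X=V^{-1}\xi .
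\]
The matrix $V$ is invertible because $n\ge3$. Put $\|x\|_V^2=x^TVx$ and $\sigma(c)^2=c^TV^{-1}c$, so that $|c^Tx|\le\sigma(c)\|x\|_V$. Let $D_k=\sum_{i\in[k]}\Var(d_i)$, and let $D_{(1)}\le\dots\le D_{(s)}$ be the ordered values of $D_i$, $i\in S$. The information enters through
\[
\rho=\max_{k\in S_0}(V^{-1})_{kk},\qquad \lambda=\max_{1\le k\le s}\sqrt{(\log k)/D_{(k)}},
\]
with $\lambda=0$ if $s=0$. Note that $1/D_i\le\rho$ for $i\in S$, that $\lambda^2\le\rho\log n$, and that $\sigma(b_e)^2\le4\rho$.

The \emph{number of layers} $K$ is the least number of blocks in a partition of the nodes with the following property. For any two blocks, equal or not, either $\theta_e\le2$ for all pairs $e$ joining them, or $\theta_e\ge-2$ for all such pairs. So $K=1$ if all $p_{ij}\le0.88$, however unequal the degrees are. In general $K$ is at most the number of intervals of length $2$ needed to cover the $\theta_k$. In particular $K\le1+\max_i|\beta_i|$.

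Unless stated otherwise, $\hat\theta$ is the MLE over all of $\mR^{S_0}$, with $\hat\mu=2\hat\theta_0$ and $\hat\beta_i=\hat\theta_i-\hat\theta_0$. An estimator of $c^T\theta$ is called \emph{efficient} if its error is $c^TX+o_P(\sigma(c))$ and $\max_e|c^TV^{-1}b_e|=o(\sigma(c))$. By Lindeberg's theorem, the standardized errors of any fixed number of efficient estimators are jointly asymptotically normal, with mean zero and the correlations given by $V^{-1}$.

\section{Parameter Estimation in S$\beta$M}
\subsection{Uniform consistency}

\begin{theorem}[Sup-norm error]\label{t1}
Let $n$, $S$ and $\theta$ be arbitrary. For $t\ge1$ put
\[
\varepsilon_t=\lambda+\sqrt{\rho(t+\log K)}+K\rho .
\]
\begin{enumerate}
\item[(i)] If $\varepsilon_t\le c_0$, then with probability at least $1-6\exp(-t)$ the MLE exists, is unique, and satisfies $\|\hat\theta-\theta\|_\infty\le C\varepsilon_t$.
\item[(ii)] Suppose $K\varepsilon_t\le c_0$, and constrain $\mu$ and each $\beta_i$ to closed intervals containing the true values. On the same event, the constrained MLE has sup-norm error at most $CK\varepsilon_t$.
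\item[(iii)] Let $\epsilon=\min\{1,\lambda+\sqrt\rho\}$. Every estimator $\tilde\theta$ satisfies
\[
\sup_{\|\theta'-\theta\|_\infty\le\epsilon}P_{\theta'}\big(\|\tilde\theta-\theta'\|_\infty\ge c_1\epsilon\big)\ge1/4 .
\]
\end{enumerate}
\end{theorem}

The MLE is therefore uniformly consistent if
\begin{equation}\label{cond}
\lambda\to0\quad\text{and}\quad K\rho\to0 .
\end{equation}
If $\max_i|\beta_i|=O(\log n)$, it is enough that $\rho\log n\to0$, and the rate is at most $\sqrt{\rho\log n}$.

Moving $\theta$ by at most $1$ in sup norm changes $\rho$ and $\lambda$ by bounded factors. Replacing $2$ by $4$ in the definition of $K$ only changes the constants in the proofs. Hence (i) holds uniformly over the neighborhood in (iii). For bounded $K$ it follows that \eqref{cond} is necessary and sufficient for the existence of a locally uniformly consistent estimator, and that the MLE attains the local minimax rate $\lambda+\sqrt\rho$. For unbounded $K$, the term $K\rho$ cannot be dropped.

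\begin{prop}[Many layers]\label{p1}
Consider the $\beta$-model with $L$ groups of $N$ nodes, where $L\to\infty$, $L\le N$, and $\theta_i=(-1)^l\,2l$ in group $l$. Then $K\le L$, $\rho\le C/N$ and $\lambda\to0$. With probability tending to one, either the MLE does not exist or $\|\hat\theta-\theta\|_\infty\ge c_1L/N$.
\end{prop}

For $L=N$ we have $\rho=O(n^{-1/2})$ and $K\rho=O(1)$, and yet the MLE is inconsistent.

\subsection{Asymptotic normality}
No condition beyond \eqref{cond} is needed for a normal limit with the inverse Fisher information as variance.

\begin{theorem}[Normality of all linear functionals]\label{t2}
Assume \eqref{cond}. There is a nonrandom vector $\bar\Delta$ with $\|\bar\Delta\|_\infty\le CK\rho$ such that, for every sequence of nonzero vectors $c$,
\[
\frac{c^T(\hat\theta-\theta-\bar\Delta)}{\sigma(c)}=\frac{c^TX}{\sigma(c)}+o_P(1)\stackrel{d}{\to}N(0,1).
\]
The normal limit remains valid if $\sigma(c)$ is evaluated at $\hat\theta$. The estimator $c^T\hat\theta$ is efficient if and only if $c^T\bar\Delta=o(\sigma(c))$.
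\end{theorem}

In sparse networks we can say more. Here we allow the MLE to take the value $-\infty$, which it does at isolated nodes of $S$. This lets us treat one coordinate without assuming anything about the degrees of the others.

\begin{theorem}[Sparse networks]\label{t3}
Suppose that $\max_k\theta_k\to-\infty$. Let $k\in S_0$, possibly depending on $n$. Then $\hat\theta_k$ is efficient if and only if $D_k\to\infty$.

If $D_0\to\infty$, then $\hat\mu$ is efficient, with asymptotic variance $4/D_0-1/D_+$. If also $D_i\to\infty$, then $\hat\beta_i$ is efficient, with asymptotic variance $1/D_i+1/D_0$.
\end{theorem}

In this regime $D_k$ is asymptotic to the expected total degree of $[k]$. Moreover $K=1$, and the proof shows that $\rho\asymp\max_k1/D_k$ when $D_0\to\infty$. So \eqref{cond} reads
\[
D_0\to\infty\quad\text{and}\quad\min_{1\le k\le s}D_{(k)}/\log(1+k)\to\infty .
\]

\subsection{The logarithmic scale}
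\citet[Theorem 1]{CKL} assume that, uniformly in $i\in S$,
\begin{equation}\label{scale}
\mu=-\gamma\log n+o(\log n),\quad\beta_i=\alpha\log n+o(\log n),\qquad 0\le\alpha<1,\quad0\le\gamma-\alpha<1 .
\end{equation}
They obtain consistency for $s=\bar o(n^{1-\alpha})$ and normality for $s=\bar o(n^{(1-\alpha)/2})$. To describe the whole range of $s$, define
\[
r=\frac{s}{n-s},\qquad\omega=\min\big\{r\,n^{3\gamma/2-2\alpha},\ r^{-1/2}n^{(5\alpha-3\gamma)/2}\big\},
\]
and the first-order bias of $\hat\mu$,
\[
\cB(\theta)=-\sum_ev_e(1-2p_e)\,(V^{-1}\one_0)_e\,\sigma(b_e)^2 .
\]

\begin{theorem}[All support sizes]\label{t4}
Assume \eqref{scale}, and let $1\le s\le n-1$ be arbitrary.
\begin{enumerate}
\item[(i)] With probability tending to one, the MLE exists and $\|\hat\theta-\theta\|_\infty\le n^{-\delta}$, for some fixed $\delta>0$. The same holds under the constraints of Theorem \ref{t1}(ii). Every $\hat\beta_i$, $i\in S$, is efficient.
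\item[(ii)] If $\omega=\bar o(1)$, then $\hat\mu$ is efficient. If the remainders in \eqref{scale} are $O(1)$, then $\omega\to0$ suffices.
\item[(iii)] Suppose that $\alpha>\gamma/2$, the remainders in \eqref{scale} are $O(1)$, and the $\beta_i$, $i\in S$, are equal. Then $\hat\mu$ is efficient if and only if $\omega\to0$. If $\liminf\omega>0$, then $(\hat\mu-\mu)/\sigma(2\one_0)+\omega'\stackrel{d}{\to}N(0,1)$ for a nonrandom sequence $\omega'\asymp\omega$.
\item[(iv)] If $\alpha\ge\gamma/2$ and $n^\alpha=\bar o(n-s)$, then $\hat\mu-\cB(\hat\theta)$ is efficient.
\end{enumerate}
\end{theorem}

Since $\omega\le n^{\alpha-\gamma/2}$, part (ii) covers every $s$ when $\alpha<\gamma/2$. For all $\alpha$ and $\gamma$ it covers $s=\bar o(n^{1-\alpha})$, the square of the earlier range for normality. In the setting of (iii), the bias matters precisely in the window
\[
n^{2\alpha-3\gamma/2}\lesssim\frac{s}{n-s}\lesssim n^{5\alpha-3\gamma}.
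\]
For example, take $\gamma=1.5$ and $\alpha=0.8$. Normality was known for $s=\bar o(n^{0.1})$. In fact $\hat\mu$ is efficient for $s\ll n^{0.35}$ and again for $s\gg n^{0.5}$. For $n^{0.35}\ll s\ll n^{0.5}$, the coverage of the Wald interval for $\mu$ tends to zero, and part (iv) restores it.

\section{Conclusion}
Neither a small support nor comparable node parameters are needed for likelihood inference in the S$\beta$M. What limits the MLE is the information, the number of layers, and, for the intercept, an explicit bias window. Three questions are not settled here. We take $S$ as given and do not analyze its selection. For unbounded $K$, the condition $K\rho\to0$ is sharp in the worst case, but we do not claim that it is necessary at every parameter value. Finally, our bias correction does not cover the part of the window where the background has about $n^\alpha$ nodes or fewer.

\appendix
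\section{Proofs}
\subsection{Auxiliary lemmas}
Fix a partition into $K$ blocks as in Section 2. We have $c_1\exp(z)\le\Lambda'(z)\le\exp(z)$ for $z\le2$, and $\Lambda'$ is even. So each unordered pair of blocks has a sign such that, for all pairs of distinct nodes joining these blocks,
\begin{equation}\label{rank}
c_1a_ia_j\le v_{ij}\le a_ia_j,\qquad a_i=\exp(\pm\theta_i).
\end{equation}
Call weights $w_e$ \emph{admissible} if $v_e/3\le w_e\le3v_e$.

\begin{lemma}[Level sets]\label{l1}
Let $w$ be admissible and $x\in\mR^{S_0}$. Put $h^t_k=\sign(x_k)1\{|x_k|>t\}$. If
\[
\sum_ew_eh^t_ex_e\le M\sum_ev_e|h^t_e|\quad\text{for all }t>0,
\]
then $\|x\|_\infty\le CKM$. Consequently $W=\sum_ew_eb_eb_e^T$ satisfies, for all numbers $q_e$ and vectors $c$,
\begin{equation}\label{dual}
\Big\|W^{-1}\sum_eq_eb_e\Big\|_\infty\le CK\max_e\frac{|q_e|}{v_e},\qquad\sum_ev_e|(W^{-1}c)_e|\le CK\|c\|_1 .
\end{equation}
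\end{lemma}

\begin{proof}
By scaling, take $M=1$. Since $h^t_ex_e=|h^t_e||x_e|$, we have
\begin{equation}\label{cut}
\sum_ev_e|h^t_e||x_e|\le3\sum_ev_e|h^t_e|.
\end{equation}
For each block and each sign, choose a median of $|x_i|$ over the block with weights $\exp(\pm\theta_i)$. This gives at most $2K$ numbers. Let $\ell>0$, and suppose that some $t\in[\ell,\|x\|_\infty)$ is at distance more than $\ell$ from all of them. Write $h=h^t$ and $U=\{i:|x_i|>t\}$. Call a pair \emph{cut} if $h_e\ne0$, and \emph{long} if it is cut and $|x_e|\ge\ell$. Cut pairs exist, because $h\neq0$ and $n\ge3$. We claim that the total $v$-weight of the cut pairs is at most $C_0$ times that of the long pairs, with $C_0$ absolute.

A cut pair inside $U$ has $|x_e|>2t$ and is long. Every other cut pair has exactly one node in $U$. Fix blocks $G,G'$, possibly equal, with the weights $a$ of \eqref{rank}, and write $a(F)=\sum_{i\in F}a_i$. The pairs in $(G\cap U)\times(G'\setminus U)$ have $v$-weight at most $a(G\cap U)\,a(G'\setminus U)$. Let
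\[
G^+=\{i\in G:|x_i|\ge t+\ell\},\qquad G^-=\{i\in G:|x_i|\le t-\ell\}.
\]
By the choice of $t$, either $a(G^+)\ge a(G)/2$, and we call $G$ high, or $a(G^-)\ge a(G)/2$, and we call $G$ low. The same applies to $G'$. Now take
\[
G^+\times(G'\setminus U)\ \text{ if $G$ is high};\qquad(G\cap U)\times G'^-\ \text{ if both are low};\qquad G^-\times G'^+\ \text{ otherwise}.
\]
In each case the two factors are disjoint and all the pairs are long. Their $v$-weight is at least $(c_1/4)\,a(G\cap U)\,a(G'\setminus U)$. Summing over $(G,G')$ uses each long pair at most twice, which proves the claim.

The claim and \eqref{cut} give $\ell\le6C_0$. So for $\ell=7C_0$ no such $t$ exists, and $[\ell,\|x\|_\infty)$ is covered by $2K$ intervals of length $2\ell$. Hence $\|x\|_\infty\le(4K+1)\ell$.

The first bound in \eqref{dual} follows by multiplying $Wx=\sum_eq_eb_e$ by $h^t$. The second follows from the first with $q_e=v_e\sign((W^{-1}c)_e)$.
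\end{proof}

Next we modify the likelihood equation away from the true value. Let $\psi_e(z)=\Lambda(\theta_e+z)-p_e$ for $|z|\le1$, and extend $\psi_e$ linearly outside $[-1,1]$ with a continuous derivative. From $|\Lambda''|\le\Lambda'$ and $|\Lambda'''|\le\Lambda'$ we get that $v_e/3\le\psi_e'\le3v_e$, that $\psi_e'$ is $3v_e$-Lipschitz, and that $\phi_e(z)=\psi_e(z)-v_ez$ satisfies
\begin{equation}\label{tay}
|\phi_e(z)|\le Cv_ez^2,\qquad|\phi_e(z)-\tfrac12v_e(1-2p_e)z^2|\le Cv_e\min\{z^2,|z|^3\}.
\end{equation}
Define $\Delta\in\mR^{S_0}$ by
\begin{equation}\label{eq}
\sum_e\psi_e(\Delta_e)b_e=\xi .
\end{equation}
It is the unique minimizer of the strongly convex function $\mathcal L(x)=\sum_e\int_0^{x_e}\psi_e-\xi^Tx$. On $\{\|x\|_\infty\le1/2\}$, $\mathcal L(x)$ is the negative log-likelihood at $\theta+x$, up to a constant. So if $\|\Delta\|_\infty\le1/2$, then $\theta+\Delta$ is the unique MLE. Put $\bar\Delta=E\Delta$ and $\zeta=\Delta-\bar\Delta$.

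For a function $F$ of the graph, let $\nabla_eF$ be its value with $A_e=1$ minus its value with $A_e=0$.

\begin{lemma}[Changing one edge]\label{l2}
Suppose $\rho\le c_0$. Let $\delta^e=\nabla_e\Delta$, $H=\sum_f\psi_f'(\Delta_f)b_fb_f^T$ and $y=H^{-1}c$. For every graph and every $c$,
\[
|c^T\delta^e|\le6\sqrt\rho\,\sigma(c),\qquad\sum_ev_e(c^T\delta^e-y_e)^2\le C\rho^2\sigma(c)^2,\qquad\sum_ev_e(c^T\delta^e)^2\le C\sigma(c)^2 .
\]
\end{lemma}

\begin{proof}
Subtracting the two versions of \eqref{eq} gives $\sum_fw_f\delta^e_fb_f=b_e$. Here the difference quotients $w_f$ are admissible, and $|w_f-\psi_f'(\Delta_f)|\le3v_f|\delta_f^e|$. Hence $\|\delta^e\|_V\le3\sigma(b_e)\le6\sqrt\rho$, which gives the first bound. Similarly $\|y\|_V\le3\sigma(c)$.

Since $c^T\delta^e-y_e=y^T(H\delta^e-b_e)$, the Cauchy--Schwarz inequality gives
\[
(c^T\delta^e-y_e)^2\le9\Big(\sum_fv_f|y_f|(\delta^e_f)^2\Big)^2\le C\rho\sum_fv_fy_f^2(\delta_f^e)^2 .
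\]
Let $\kappa=\max_f\sum_ev_e(\delta^e_f)^2$. Multiplying by $v_e$ and summing, we get
\[
\sum_ev_e(c^T\delta^e-y_e)^2\le C\rho\kappa\,\sigma(c)^2 .
\]
Taking $c=b_f$ shows that $\kappa\le C\rho+C\rho^2\kappa$. So $\kappa\le C\rho$, and the other two bounds follow.
\end{proof}

\begin{lemma}[Moments]\label{l3}
Suppose $\rho\le c_0$. For every $c$:
\begin{enumerate}
\item[(a)] $\Var(c^T\Delta)\le C\sigma(c)^2$, and $E\exp(u\,c^T\zeta)\le\exp(Cu^2\sigma(c)^2)$ whenever $|u|\sqrt\rho\,\sigma(c)\le1$;
\item[(b)] $\|\bar\Delta\|_\infty\le CK\rho$;
\item[(c)] $\Var(c^T(\Delta-X))\le C(\rho+K^2\rho^2)\sigma(c)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Efron--Stein inequality $\Var F\le\sum_ev_eE(\nabla_eF)^2$, the subadditivity of entropy, and Herbst's argument \citep[Chapters 3--6]{BLM}.

(a) Let $F=c^T\Delta$. The variance bound follows from Lemma \ref{l2}. Conditionally on all edges but $e$, Jensen's inequality gives
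\[
\Ent_e(\exp(uF))\le\Cov_e(uF,\exp(uF))\le v_eu^2(\nabla_eF)^2\exp(|u\nabla_eF|)\exp(uF),
\]
for either value of $A_e$. By subadditivity and Lemma \ref{l2}, $\Ent(\exp(uF))\le Cu^2\sigma(c)^2E\exp(uF)$ in the stated range. Equivalently, $u^{-1}\log E\exp(uF)$ has derivative at most $C\sigma(c)^2$. Integrate from $0$.

(b) We have $|E\psi_e(\Delta_e)-\psi_e(\bar\Delta_e)|\le Cv_e\Var(\Delta_e)\le Cv_e\rho$, and $\psi_e(\bar\Delta_e)=w_e\bar\Delta_e$ with $w$ admissible. Take expectations in \eqref{eq} and apply \eqref{dual}.

(c) Let $g=V^{-1}c$, so that $\nabla_ec^T(\Delta-X)=(c^T\delta^e-y_e)+(y-g)_e$. From $H(y-g)=(V-H)g$ we get $\|y-g\|_V^2\le C\sum_fv_fg_f^2\Delta_f^2$. By (a) and (b), $E\Delta_f^2\le C(\rho+K^2\rho^2)$. Now use Lemma \ref{l2} and the Efron--Stein inequality.
\end{proof}

\subsection{Proofs for Section 3.1}
\begin{proof}[Proof of Theorem \ref{t1}]
\textbf{Part (i).} For $i\in S$, equation \eqref{eq} reads $\sum_{j\ne i}w_{ij}(\Delta_i+\Delta_j)=d_i-Ed_i$, with $w$ admissible. Hence
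\begin{equation}\label{node}
|\Delta_i|\le\frac{3|d_i-Ed_i|}{D_i}+9\|\bar\Delta\|_\infty+9\sum_{j\ne i}\frac{v_{ij}}{D_i}|\zeta_j| .
\end{equation}
Apply Bernstein's inequality at level $t+2\log k$ to the node with the $k$th smallest $D_i$. As $(t+2\log k)/D_{(k)}\le t\rho+2\lambda^2$, the first term in \eqref{node} is at most $C\varepsilon_t$ for all $i\in S$, except with probability $2\exp(-t)\sum_kk^{-2}\le4\exp(-t)$.

We now define a family $\Pi$ of at most $4K+1$ distributions on the nodes. For each block and sign, it contains the distribution proportional to $\exp(\pm\theta_j)$ on the block. It also contains the same distribution with a heaviest node removed, if any node remains. Finally it contains a point mass at a background node. Removing a node other than the chosen heaviest one loses at most half the weight of a block. So by \eqref{rank}, both $|\zeta_0|$ and the last sum in \eqref{node} are at most $C\max_{\pi\in\Pi}\sum_j\pi_j|\zeta_j|$.

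By Jensen's inequality and Lemma \ref{l3}(a),
\[
E\exp\Big(u\sum_j\pi_j|\zeta_j|\Big)\le2\exp(Cu^2\rho),\qquad0\le u\le1/\rho .
\]
Take $u^2=(t+\log|\Pi|)/\rho$, which is allowed since $\varepsilon_t\le c_0$. By Markov's inequality and a union bound, the maximum over $\Pi$ is at most $C\varepsilon_t$, except with probability $2\exp(-t)$. Together with Lemma \ref{l3}(b), this gives $\|\Delta\|_\infty\le C\varepsilon_t\le1/2$.

\textbf{Part (ii).} The constraints confine $x_0$ and each $x_i-x_0$ to intervals containing $0$. Let $x$ minimize $\mathcal L$ under them, and let $h=h^t$ be as in Lemma \ref{l1}, for any level $t>0$. Then $h_0$ is zero or has the sign of $x_0$, and $h_i-h_0$ is zero or has the sign of $x_i-x_0$. So $-h$ is a feasible direction at $x$, and
\[
\sum_eh_e\psi_e(x_e)\le h^T\xi=\sum_eh_e\psi_e(\Delta_e)\le6\|\Delta\|_\infty\sum_ev_e|h_e| .
\]
Lemma \ref{l1} gives $\|x\|_\infty\le CK\|\Delta\|_\infty<1/2$. Thus $\theta+x$ is a local constrained maximizer of the strictly concave log-likelihood, and hence the unique global one.

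\textbf{Part (iii).} For $\|x\|_\infty\le1$, the Kullback--Leibler divergence of $P_{\theta+x}$ from $P_\theta$ is at most $C\|x\|_V^2$. Let $c_1$ be small.

If $\lambda\le2\sqrt\rho$, choose $k$ with $(V^{-1})_{kk}=\rho$, and put $x=2c_1\epsilon V^{-1}\one_k/\rho$. Then $\|x\|_\infty=2c_1\epsilon$ and $\|x\|_V^2\le36c_1^2$. By Pinsker's inequality, $P_\theta$ and $P_{\theta+x}$ are within $1/2$ in total variation, which gives the claim.

If $\lambda>2\sqrt\rho$, the index $k$ attaining $\lambda$ has $\log k>4$. Consider $x=2c_1\epsilon\one_i$ for the $k$ nodes with smallest $D_i$. Each has divergence at most $Cc_1^2\lambda^2D_{(k)}\le\frac12\log k$. By Fano's inequality, any test between these $k$ hypotheses has maximal error probability at least $\frac12-\log2/\log k>\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The groups form an allowed partition, so $K\le L$. All $|\theta_e|\ge2$, with equality between consecutive groups, and $D_i\asymp N$. Let $\bar x_l$ be the mean of $x$ on group $l$, and let $l(i)$ be the group of node $i$. Keeping only the pairs between consecutive groups and the pairs inside group $1$ gives
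\[
C\|x\|_V^2\ge N\sum_i(x_i-\bar x_{l(i)})^2+N^2\Big(\bar x_1^2+\sum_{l<L}(\bar x_l+\bar x_{l+1})^2\Big).
\]
Hence $\rho\le C(1/N+L/N^2)\le C/N$, and $\lambda\to0$ because $n\le N^2$.

Suppose that the MLE exists and lies within $1/2$ of $\theta$, so that $\hat\theta-\theta=\Delta$. As $|\theta_e|\ge2$, Taylor's formula gives $\theta_e\psi_e(z)\le v_e\theta_ez-c_0v_ez^2$ for $|z|\le1$. Multiplying \eqref{eq} by $\theta$, we get
\begin{equation}\label{chain}
c_0\|\Delta\|_V^2\le\|V\theta\|_1\|\Delta\|_\infty-\theta^T\xi .
\end{equation}
We bound the three terms in turn.

First, multiplying \eqref{eq} by $(\xi_i/D_i)_i$ and using $V\preceq2\,\mathrm{diag}(D_i)$ gives $18\|\Delta\|_V^2\ge\sum_i\xi_i^2/D_i$. This sum has mean $n$. Its variance is $O(n)$, because $\Var(\xi_i^2)\le3D_i^2+D_i$ and $\Cov(\xi_i^2,\xi_j^2)\le v_{ij}$. So $\|\Delta\|_V^2\ge n/36$ with probability tending to one.

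Second, $\Var(\theta^T\xi)=\sum_ev_e\theta_e^2\le CLN^2$, so $\theta^T\xi=o_P(n)$.

Third, let $i$ be in group $l$. In $(V\theta)_i=\sum_{j\ne i}v_{ij}(\theta_i+\theta_j)$, the groups $l+q$ and $l-q$ cancel for odd $q$ whenever both exist. The remaining groups contribute at most $CN\exp(-\min\{l,L+1-l\})$. So $\|V\theta\|_1\le CN^2$.

Now \eqref{chain} gives $\|\Delta\|_\infty\ge c_1n/N^2=c_1L/N$, where we may take $c_1\le1/2$.
\end{proof}

\subsection{Proofs for Section 3.2}
\begin{proof}[Proof of Theorem \ref{t2}]
By the proof of Theorem \ref{t1}, $\|\Delta\|_\infty=o_P(1)$, and $\hat\theta=\theta+\Delta$ with probability tending to one. The variable $c^T(\Delta-\bar\Delta-X)$ has mean zero, and variance $o(\sigma(c)^2)$ by Lemma \ref{l3}(c). Since $|c^TV^{-1}b_e|\le2\sqrt\rho\,\sigma(c)$, Lindeberg's theorem applies to $c^TX$. The estimated $v_e$ equal $v_e(1+o_P(1))$ uniformly in $e$, so the plug-in variance is consistent in ratio. The last assertion follows from the expansion.
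\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $D_k$ is bounded along a subsequence, then all nodes of $[k]$ are isolated with probability bounded away from zero. On this event the likelihood is maximized at $\theta_k=-\infty$. So assume $D_k\to\infty$.

Put $a_i=\exp(\theta_i)$, $a_*=\max_ia_i\to0$, $T=\sum_ia_i$ and $T_l=\sum_{i\in[l]}a_i$. Sums over $i,j$ run over all nodes. Since $D_k\le T^2$, we have $T\to\infty$.

\emph{Step 1: the information matrix.} Uniformly, $v_{ij}\sim a_ia_j$ and $D_l\sim T_lT$, and $2D_+\sim T^2$. Expanding $\sum_{i<j}a_ia_j(y_i+y_j)^2$ gives, uniformly in $y$,
\[
\|y\|_V^2\sim T\sum_ia_iy_i^2+\Big(\sum_ia_iy_i\Big)^2\asymp\sum_lD_ly_l^2 .
\]
Inverting this rank-one perturbation of a diagonal form gives
\begin{equation}\label{var}
\sigma(c)^2\sim\sum_l\frac{c_l^2}{D_l}-\frac{(\one^Tc)^2}{4D_+}\asymp\sum_l\frac{c_l^2}{D_l}.
\end{equation}
We also need the implication
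\begin{equation}\label{sup}
|c_l|\le MD_l\ \text{ for all }l\quad\Longrightarrow\quad\|V^{-1}c\|_\infty\le CM .
\end{equation}
Indeed, $y=V^{-1}c$ has $\sum_ja_j|y_j|\le C\|y\|_V\le CMT$. Now solve for $y_l$ in
\begin{equation}\label{row}
(Vy)_l=D_ly_l+\sum_{i\in[l]}\sum_{j\ne i}v_{ij}y_j .
\end{equation}

\emph{Step 2: existence.} Let $\bar d_i$ be the average degree in the class $[l]$ that contains $i$. In terms of $\hat a_i=\exp(\hat\theta_i)$, the likelihood equations are
\[
G_i(\hat a):=\sum_{j\ne i}\frac{\hat a_i\hat a_j}{1+\hat a_i\hat a_j}=\bar d_i .
\]
We have $2d_+/T^2\to1$ in probability, $Ed_i\le a_*T$, and $\sum_iE(\bar d_i-Ed_i)^4\le3a_*T^3+T^2$. So $a^0=\bar d/\sqrt{2d_+}$ has $\epsilon:=\|a^0\|_\infty=o_P(1)$.

Consider the vectors $x$ with $0\le x\le2a^0$ that are constant on the background. For these, $q_i(x)=x_i\sum_jx_j-G_i(x)$ satisfies
\[
0\le q_i(x)\le x_i^2\Big(1+\sum_jx_j^2\Big)\le4\epsilon\big((2d_+)^{-1/2}+4\epsilon\big)\bar d_i\le\bar d_i
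\]
with probability tending to one. Then the map $x\mapsto(\bar d+q(x))/\{\sum_j(\bar d_j+q_j(x))\}^{1/2}$ sends this convex set into itself. By Brouwer's theorem it has a fixed point $\hat a\le2a^0$, which solves $G(\hat a)=\bar d$.

This point is the unique MLE. Indeed, the coordinates with $\bar d_i=0$ must vanish at a maximum, and the log-likelihood is strictly concave in the logarithms of the others.

\emph{Step 3: a preliminary bound.} Put
\[
z=\hat a-a,\quad Z=\sum_iz_i^2,\quad U=\sum_iz_i,\quad\check a=\tfrac12(a+\hat a),\quad\check T=\sum_i\check a_i,\quad Q=\sum_i\check a_i^2 .
\]
By Step 2, $\|z\|_1=O_P(T)$ and $1+Q=o_P(T)$. Also $\check T\ge T/2$. With $\delta_{ij}=\hat a_i\hat a_j-a_ia_j=z_i\check a_j+z_j\check a_i$, the fitted probabilities satisfy
\begin{equation}\label{frac}
\hat p_{ij}-p_{ij}=\frac{\delta_{ij}}{(1+a_ia_j)(1+\hat a_i\hat a_j)} .
\end{equation}
The right side is $\delta_{ij}(1+O(\check a_i\check a_j))$. Summing over $j\neq i$, we get
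\[
\bar d_i-Ed_i=\check Tz_i+\check a_iU+\eta_i,\qquad|\eta_i|\le C\check a_i|z_i|(1+Q)+C\check a_i^2\sqrt{QZ}.
\]
So $\|\eta\|_1\le C(1+Q)\sqrt{QZ}$ and $\|\eta\|_2\le C(1+Q)\sqrt Z$. The left sides have sum $O_P(T)$ and Euclidean norm $O_P(T)$. Summing over $i$ gives $|U|\le O_P(1)+o_P(\sqrt T)\sqrt Z$. Taking Euclidean norms then gives $T\sqrt Z\le O_P(T)+o_P(T)\sqrt Z$. Hence $Z=O_P(1)$ and $U=o_P(\sqrt T)$.

\emph{Step 4: expansion.} Let $u_l=z_l/a_l$. By \eqref{frac},
\[
\hat p_{ij}-p_{ij}=v_{ij}(u_i+u_j)+z_iz_j+O(a_i^2z_j^2+a_j^2z_i^2+z_i^2z_j^2).
\]
Multiply by $y_i$ and sum over $i\ne j$. The likelihood equations give, for every $y\in\mR^{S_0}$,
\begin{equation}\label{id}
y^TVu=y^T\xi-U\sum_iy_iz_i+R(y),\qquad|R(y)|\le o_P(T)\sum_i|y_i|z_i^2+O_P(1)\sum_i|y_i|a_i^2 .
\end{equation}
In particular $R(y)=o_P(T)\|y\|_\infty$. For nonrandom $y$ we also have $y^T\xi=O_P(T)\|y\|_\infty$. We apply \eqref{id} three times.

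First take $Vy=(T_l)_l$, so that $y^TVu=U$. Since $V\one=(2D_l)_l$, \eqref{sup} gives $\|y-\one/(2T)\|_\infty=o(1/T)$. Thus $\sum_iy_iz_i=o_P(1)$, and \eqref{id} yields $U=O_P(1)$.

Next let $x$ be nonrandom with $\|x\|_\infty\le1$, and take $Vy=(x_lT_l)_l$. Then $\|y\|_\infty\le C/T$ by \eqref{sup}, and \eqref{id} yields $\sum_ix_iz_i=O_P(1)$.

Finally take $y=V^{-1}\one_k$. By \eqref{row}, the $l$th entry of $\one_k-V\one_k/D_k$ is at most $CD_l/T^2$ in absolute value. So $y=\one_k/D_k+y'$ with $\|y'\|_\infty\le C/T^2$. The second application gives $\sum_iy_iz_i=O(|u_k|/T)+O_P(T^{-2})$. Moreover $R(y)=o_P(u_k^2+1/T)$, and $u_k=O_P(1)$ because $\hat a\le2a^0$. Therefore
\[
u_k=X_k+o_P(|u_k|+1/T).
\]
Since $X_k=O_P(D_k^{-1/2})$ and $1/T\le D_k^{-1/2}$, we obtain
\[
\hat\theta_k-\theta_k=\log(1+u_k)=X_k+o_P(D_k^{-1/2}).
\]
Also $\|y\|_\infty\le C/D_k$. By \eqref{var}, $\hat\theta_k$ is efficient, and the statements on $\hat\mu$ and $\hat\beta_i$ follow.
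\end{proof}

\subsection{Proof of Theorem \ref{t4}}
Write $f\lessapprox g$ for $f\le n^{o(1)}g$, and $f\approx g$ if this holds in both directions. We have $K\lessapprox1$. When the remainders in \eqref{scale} are bounded, the factors $n^{o(1)}$ in Steps 1--3 are bounded too.

\emph{Step 1: the information matrix, and part (i).} Let $m=n-s$. Say that a pair has type $j$ if it contains $j$ nodes of $S$. Let $w_j$ be the variance for type $j$ when all $\beta_i$, $i\in S$, are replaced by their minimum. Then $v_e\approx w_j$ uniformly over the pairs of type $j$, and
\[
w_0\approx n^{-\gamma},\qquad w_1\approx n^{\alpha-\gamma},\qquad w_2\approx n^{-|2\alpha-\gamma|}.
\]
Define
\[
I_0=\tbinom m2w_0,\quad I_1=smw_1,\quad I_2=\tbinom s2w_2,\quad I=\min\{I_1,I_2\},\quad J=I_0+I,\quad\nu=mw_1+(s-2)w_2 .
\]
Let $\bar x$ be the mean of $x$ over $S$. Then
\begin{equation}\label{form}
\|x\|_V^2\approx4I_0x_0^2+I_1(x_0+\bar x)^2+4I_2\bar x^2+\nu\sum_{i\in S}(x_i-\bar x)^2,
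\end{equation}
with equality if the $\beta_i$ are equal.

Both $J$ and $\nu$ grow at least like a positive power of $n$. For $s\le n/2$, this follows from $I_0\approx n^{2-\gamma}$ and $mw_1\approx n^{1+\alpha-\gamma}$. For $s>n/2$, it follows from $I_1\gtrapprox n^{1+\alpha-\gamma}$ and $|2\alpha-\gamma|<1$. Also $\nu\asymp mw_1+sw_2$ and $s\nu\asymp\max\{I_1,I_2\}$.

Put $\sigma_0=\sigma(\one_0)$. From \eqref{form} we read off
\[
\sigma_0^2\approx1/J,\qquad\rho\lessapprox1/J+1/\nu .
\]
So $\rho=\bar o(1)$, and Theorem \ref{t1} with $t=\log n$ gives the error bounds in (i). Theorem \ref{t2} applies as well. Now use $\sigma(c)\ge|c^Tx|/\|x\|_V$ with $x=\one_i$, $x=\one_0$ and $x=\one-2\cdot\one_0$. This gives $\sigma(\one_i-\one_0)^2\gtrapprox1/\nu+1/J\gtrapprox\rho$. Since $\|\bar\Delta\|_\infty\lessapprox\rho$, each $\hat\beta_i$ is efficient.

\emph{Step 2: the shift of the intercept.} Let $g=V^{-1}\one_0$, let $\Gamma_j$ be the sum of $v_e|g_e|$ over the pairs of type $j$, and put $\Gamma=\Gamma_1+\Gamma_2$. As $\|g\|_V=\sigma_0$ and $g_0=\sigma_0^2$, we have $\Gamma_0\le1/2$. By Cauchy--Schwarz, $\Gamma_j\lessapprox\sigma_0\sqrt{I_j}$.

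For $i\in S$, the equation $(Vg)_i=0$ reads
\begin{equation}\label{bal}
\sum_{j\in S\setminus\{i\}}v_{ij}(g_i+g_j)=-\sum_{j\notin S}v_{ij}(g_i+g_0).
\end{equation}
The absolute values of the right sides add up to $\Gamma_1$, so $\Gamma_1\le2\Gamma_2$. If $s\ge3$, then \eqref{dual} for the $\beta$-model on $S$ gives $\Gamma_2\le CK\Gamma_1$. If $s\le2$, then $I=I_2$ for large $n$. In both cases
\begin{equation}\label{gam}
\Gamma\lessapprox\sigma_0\sqrt I .
\end{equation}

By \eqref{eq}, $\bar\Delta_0=-\sum_eg_eE\phi_e(\Delta_e)$. By \eqref{tay} and Lemma \ref{l3}, the pairs of type $0$ contribute $O(\sigma_0^2+\bar\Delta_0^2)$ to this sum. They contribute $O(\sigma_0^2)$ to $\cB(\theta)$.

For the other pairs write $\Delta_e=X_e+Y_e$. Since $K^2\rho\to0$, Lemma \ref{l3} gives $EY_e^2\le CK^2\rho^2$. A direct computation gives $EX_e^2=\sigma(b_e)^2$ and $EX_e^4\le C\rho^2$. Using $\min\{\Delta_e^2,|\Delta_e|^3\}\le8|X_e|^3+4Y_e^2$ in \eqref{tay}, we get
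\[
E\phi_e(\Delta_e)=\tfrac12v_e(1-2p_e)\sigma(b_e)^2+O(Kv_e\rho^{3/2}).
\]
As $|\bar\Delta_0|\le CK\rho\to0$, the term $\bar\Delta_0^2$ can be absorbed. We conclude that
\begin{equation}\label{bias}
|\bar\Delta_0|\le C(\sigma_0^2+\rho\Gamma),\qquad|2\bar\Delta_0-\cB(\theta)|\le C(\sigma_0^2+K\rho^{3/2}\Gamma).
\end{equation}

\emph{Step 3: parts (ii) and (iii).} If $\alpha<\gamma/2$, then $\max_k\theta_k\to-\infty$ and $D_0\ge V_{00}/2\to\infty$. So $\hat\mu$ is efficient by Theorem \ref{t3}.

Now let $\alpha\ge\gamma/2$. Then $I=0$ if $s=1$, while for $s\ge2$
\[
\frac{\sqrt I}{\nu}\asymp\min\Big\{\frac{s\sqrt{I_2}}{I_1},\frac{s\sqrt{I_1}}{I_2}\Big\}\asymp\min\Big\{\frac{r\sqrt{w_2}}{w_1},\frac{\sqrt{w_1/r}}{w_2}\Big\}\approx\omega .
\]
By \eqref{gam} and \eqref{bias}, $|\bar\Delta_0|/\sigma_0\lessapprox J^{-1/2}+\omega$. Part (ii) follows from Theorem \ref{t2}.

For (iii), it suffices by (ii) and a subsequence argument to treat $\liminf\omega>0$. Then $r\ge c\,n^{2\alpha-3\gamma/2}$ for some $c>0$. This implies $s\to\infty$ and $I_0=O(I)$, so $J\asymp I$.

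By symmetry, $p_e$ and $g_e$ take constant values $p_{(j)}$ and $g_{(j)}$ on the pairs of type $j$. Solving \eqref{bal} gives
\[
I_1g_{(1)}=-2I_2g_{(2)}=\sigma_0^2I',\qquad I'=\frac{4I_1I_2}{I_1+4I_2}\asymp I .
\]
By \eqref{form}, $\sigma(b_e)^2=j/\nu+O(1/I)$ for pairs of type $j=1,2$. Therefore
\[
\cB(\theta)=-2(p_{(2)}-p_{(1)})\,\sigma_0^2I'/\nu+O(\sigma_0^2).
\]
Here $p_{(2)}\to1$ because $\alpha>\gamma/2$, and $\limsup p_{(1)}<1$ because $\alpha\le\gamma$. So $-\cB(\theta)/\sigma_0\asymp\sqrt I/\nu\asymp\omega$. The second bound in \eqref{bias} is $o(\sigma_0\omega)$. Hence $-\bar\Delta_0/\sigma_0\asymp\omega$, and Theorem \ref{t2} gives (iii).

\emph{Step 4: part (iv).} Hats denote evaluation at $\hat\theta$. With probability tending to one, $\epsilon:=\|\hat\theta-\theta\|_\infty\lessapprox\sqrt\rho$. Then $v_e$ and $\sigma(b_e)^2$ change by factors $1+O(\epsilon)$, and $p_e$ changes by $O(\epsilon)$. We have
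\[
\hat g-g=-\hat V^{-1}\sum_e(\hat v_e-v_e)g_eb_e .
\]
In this sum, the pairs of type $0$ give an $O(\epsilon)$ multiple of $\one_0$. The other pairs give a vector of $\ell_1$-norm at most $C\epsilon\Gamma$. Let $\Gamma^*$ be the sum of $v_e|\hat g_e-g_e|$ over the pairs of types $1$ and $2$. By \eqref{dual}, $\Gamma^*\le C\epsilon(\Gamma+\Gamma^*)+CK\epsilon\Gamma$, so $\Gamma^*\le CK\epsilon\Gamma$. It follows that
\[
|\cB(\hat\theta)-\cB(\theta)|\le C(\sigma_0^2+K\epsilon\rho\Gamma).
\]
Combining this with \eqref{gam} and \eqref{bias}, we get
\[
|\cB(\hat\theta)-2\bar\Delta_0|/\sigma_0\lessapprox J^{-1/2}+(I/\nu^3)^{1/2}.
\]
Finally,
\[
\frac{I}{\nu^3}\le\frac{Cs^2w_2}{(sw_2)^2\,mw_1}=\frac{C}{mw_1w_2}\approx\frac{n^\alpha}{n-s}=\bar o(1).
\]
Theorem \ref{t2} completes the proof. \qed

\end{document}
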